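\documentclass{amsart}

\usepackage{natbib}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[A Nonthreshold Initial Segment on 19 Atoms]{A Nonthreshold Initial Segment of a Qualitative Probability Order on 19 Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelman, Gvozdeva and Slinko proved that some linear qualitative probability order on 26 atoms has an initial segment that is not a threshold complex. We give a short, self-contained proof that works for every number of atoms from 19 upwards. No weights are computed, and one inequality replaces their case analysis. As in the original example, the order is almost representable and the segment violates the fourth cancellation condition. We also show that such a violation needs at least 19 atoms.
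\end{abstract}

\maketitle

\section{Introduction}

A qualitative probability order, a notion that goes back to \citet{dF}, ranks events by likelihood without attaching numbers to them. \citet{KPS} discovered that on five or more atoms such a ranking need not come from any probability measure. These orders have since been studied as combinatorial objects in their own right \citep{PF,Mac}.

The events ranked below a given event form a simplicial complex, called an initial segment of the order. When the order comes from a measure this is a threshold complex, that is, the family of losing coalitions of a weighted majority game. An order that does not come from a measure may still have only threshold initial segments, so it is not obvious that any other complexes arise.

\citet[Theorem~7]{EGS} showed that they do, by constructing a linear order on 26 atoms with a nonthreshold initial segment. We know of no other proof. They begin with eight subsets of an 18-element set and add eight atoms, whose weights are found from a linear system so as to make the eight sets tie. They then break the ties. Most of the work lies in listing all ties of the resulting measure, which takes two claims, two lemmas and five technical facts. A further argument in five cases shows that the new order is transitive.

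In this paper we keep their plan and their 18 atoms, and prove the theorem for every $n\ge 19$. Three observations make the proof short. First, the weights may be negative, because a symmetric difference corrects their signs at the end. They can therefore be chosen generically, with no system to solve. Second, a single additional atom forces every tie to have integer coefficients, and then one inequality lists all the ties. Third, a failure of transitivity would give a linear relation among at most six of the eight sets, whereas the only relation involves all eight.

Related devices have been used for simple games. Making only prescribed coalitions tie, and then breaking the ties, is the idea of the magic square games of \citet{TZ}. \citet{MP}, in work on majority judgements, choose a generic vector orthogonal to a family of sets whose atoms are indexed by half-size subsets. They find the $\pm1$ vectors in its span by comparing neighbouring subsets, and then the larger half of the coefficients with the smaller half. Our choice of weights and our Lemma~\ref{rigid} use the same devices, for a different family and for vectors with entries $0,\pm1$.

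The paper is organised as follows. Section~\ref{defs} contains the definitions. Section~\ref{small} shows that the fourth cancellation condition cannot fail on 18 or fewer atoms. This explains the shape of the example, but is not used in proving the main theorem. That proof consists of Section~\ref{method}, which gives a method of constructing orders, and Section~\ref{example}, which applies it. Section~\ref{conc} concludes.

\section{Qualitative probability orders and their initial segments}
\label{defs}

The elements of $[n]=\{1,\ldots,n\}$ are called \emph{atoms}. We write $X^c$ for a complement, $X\sd Y$ for a symmetric difference and $\chi(X)$ for a characteristic vector, and we put $\chi(Y,X)=\chi(Y)-\chi(X)$. The vectors $\chi(Y,X)$ are exactly the elements of $\{-1,0,1\}^n$, which we call \emph{ternary}. For a real vector ${\bf w}$ and a set $X$ of indices, $w(X)=\sum_{t\in X}w_t$.

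A \emph{qualitative probability order} on $[n]$ is a complete and transitive relation $\preceq$ on $2^{[n]}$ such that $\emptyset\preceq X$ for all $X$ and
\begin{equation}
\label{deF}
X\preceq Y\iff X\cup C\preceq Y\cup C\qquad\text{whenever } C\cap(X\cup Y)=\emptyset .
\end{equation}
Condition (\ref{deF}), de Finetti's axiom, says precisely that the truth of $X\preceq Y$ depends only on the vector $\chi(Y,X)$. We write $X\prec Y$ when $Y\preceq X$ fails. The order is \emph{linear} if it is antisymmetric. It is \emph{almost representable} if there is a probability measure ${\bf p}$ for which $X\preceq Y$ implies $p(X)\le p(Y)$.

The \emph{initial segment} determined by $T\subseteq[n]$ is the simplicial complex
\[
\Delta(\preceq,T)=\{X\subseteq[n]\mid X\prec T\}.
\]
A complex is \emph{threshold} if it equals $\{X\mid w(X)<q\}$ for some nonnegative weights ${\bf w}$ and some $q>0$.

\begin{defn}
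A sequence $(A_1,\ldots,A_k;B_1,\ldots,B_k)$ of subsets of $[n]$ is a \emph{trading transform} if $\sum_i\chi(A_i)=\sum_j\chi(B_j)$. A complex satisfies the \emph{cancellation condition} $CC_k^*$ if there is no such trading transform in which every $A_i$ belongs to the complex and no $B_j$ does.
\end{defn}

A threshold complex satisfies every $CC_k^*$, since a violation would give
\begin{equation}
\label{thr}
kq>\sum_i w(A_i)=\sum_j w(B_j)\ge kq .
\end{equation}

Given sets $A_1,\ldots,A_4,B_1,\ldots,B_4$, the \emph{pattern} of an atom $t$ is the pair $(I,J)$, where $I=\{i\mid t\in A_i\}$ and $J=\{j\mid t\in B_j\}$. The eight sets form a trading transform exactly when $|I|=|J|$ for every atom.

\section{The fourth cancellation condition on few atoms}
\label{small}

\citet[Theorem~5]{EGS} proved that initial segments satisfy $CC_4^*$ when $n\le17$. We extend this to $n=18$, which shows that their 18 atoms must be supplemented by at least one more.

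Fix a qualitative probability order $\preceq$. Call $\chi(Y,X)$ \emph{nonnegative} if $X\preceq Y$ and \emph{positive} if $X\prec Y$. A ternary vector ${\bf u}$ is then nonnegative exactly when $-{\bf u}$ is not positive. The next lemma is the usual vector form of transitivity \citep[cf.][Lemma~2.1]{PF}.

\begin{lem}
\label{add}
Let ${\bf u}$, ${\bf v}$ and ${\bf u}+{\bf v}$ be ternary. If ${\bf u}$ and ${\bf v}$ are both nonnegative, or both positive, then so is ${\bf u}+{\bf v}$.
\end{lem}

\begin{proof}
For each atom $t$ the integers $0$, $u_t$, $u_t+v_t$ differ pairwise by at most one, so a common shift takes them into $\{0,1\}$. Hence there are sets $X,Y,Z$ with ${\bf u}=\chi(Y,X)$ and ${\bf v}=\chi(Z,Y)$, and transitivity applies.
\end{proof}

\begin{thm}
\label{lower}
If $n\le18$, then every initial segment of a qualitative probability order on $[n]$ satisfies $CC_4^*$.
\end{thm}

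\begin{proof}
Otherwise there is a trading transform $(A_1,\ldots,A_4;B_1,\ldots,B_4)$ with $A_i\prec B_j$ for all $i,j$. We first repeat the count of \citet{EGS}. For two-element sets $I,J\subseteq[4]$ put
\[
{\bf d}=\sum_{j\in J}\chi(B_j)-\sum_{i\notin I}\chi(A_i),
\quad\text{so that}\quad
-{\bf d}=\sum_{j\notin J}\chi(B_j)-\sum_{i\in I}\chi(A_i).
\]
Both ${\bf d}$ and $-{\bf d}$ are sums of two positive vectors, so ${\bf d}$ is not ternary by Lemma~\ref{add}. An atom $t$ with $d_t=\pm2$ has pattern $(I,J)$ or $(I^c,J^c)$. The 36 choices of $(I,J)$ fall into 18 complementary pairs, each requiring its own atom. Thus $n=18$ and there are no other atoms. Writing ${\bf 1}=\chi([n])$, we get
\begin{equation}
\label{twice}
\sum_i\chi(A_i)=\sum_j\chi(B_j)=2\cdot{\bf 1}.
\end{equation}

We now show that (\ref{twice}) is impossible. Renumber the sets so that $A_i\preceq A_4$ and $B_4\preceq B_i$ for all $i$. For $i=1,2,3$ consider the ternary vector ${\bf u}_i=\chi(A_i)+\chi(A_4)-{\bf 1}$. By (\ref{twice}), whenever $\{i,j,k\}=[3]$,
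\[
{\bf u}_i+{\bf u}_j=\chi(A_4,A_k)
\qquad\text{and}\qquad
{\bf u}_i+{\bf u}_j+{\bf u}_k=\chi(A_4,A_4^c).
\]
In particular each ${\bf u}_i+{\bf u}_j$ is nonnegative. By Lemma~\ref{add}, $-{\bf u}_1$ and $-{\bf u}_2$ cannot both be positive, so some ${\bf u}_k$ is nonnegative. Adding it to ${\bf u}_i+{\bf u}_j$ gives $A_4^c\preceq A_4$. The same argument for the vectors ${\bf 1}-\chi(B_i)-\chi(B_4)$ gives $B_4\preceq B_4^c$. Therefore
\[
A_4^c\preceq A_4\prec B_4\preceq B_4^c .
\]
This makes the opposite vectors $\chi(B_4,A_4)$ and $\chi(B_4^c,A_4^c)$ both positive, a contradiction.
\end{proof}

\section{Constructing linear orders from generic weights}
\label{method}

We want to rank given sets $S_1,\ldots,S_m\subseteq[n]$ in the order in which they are listed. Let
\[
V=\Bigl\{\sum_{i=1}^m c_i\chi(S_i)\Bigm| {\bf c}\in\R^m,\ \sum_{i=1}^m c_i=0\Bigr\}
\]
be the space spanned by their differences.

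\begin{defn}
The sequence $S_1,\ldots,S_m$ is \emph{rigid} if, for every ${\bf c}\in\R^m$ with sum zero, the vector ${\bf x}=\sum_i c_i\chi(S_i)$ has the following properties:
\begin{enumerate}
\item[{\rm R1.}] if ${\bf x}={\bf 0}$ and ${\bf c}$ has at most six nonzero entries, then ${\bf c}={\bf 0}$;
\item[{\rm R2.}] if ${\bf x}$ is ternary, then ${\bf x}=\chi(S_j,S_i)$ for some $i,j$, possibly equal.
\end{enumerate}
\end{defn}

\begin{thm}
\label{constr}
Let $S_1,\ldots,S_m\subseteq[n]$ be rigid, with $m\le n$. Then there are a set $Z\subseteq[n]$ and an almost representable linear qualitative probability order $\preceq$ on $[n]$ such that
\[
S_1\sd Z\prec S_2\sd Z\prec\cdots\prec S_m\sd Z .
\]
\end{thm}

\begin{proof}
For each ternary ${\bf x}\notin V$, the vectors of $V^\perp$ orthogonal to ${\bf x}$ form a proper subspace of $V^\perp$. Choose ${\bf w}\in V^\perp$ outside these finitely many subspaces. Its entries may have either sign. Since $\dim V<n$, some standard basis vector lies outside $V$, so ${\bf w}\ne{\bf 0}$. By R2,
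\begin{equation}
\label{ties}
w(X)=w(Y)\iff \chi(Y,X)=\chi(S_j,S_i)\ \text{ for some } i,j .
\end{equation}
Define a relation $\lhd$ on $2^{[n]}$ by
\[
X\lhd Y\iff w(X)<w(Y),\ \text{ or }\ \chi(Y,X)=\chi(S_j,S_i)\ \text{ for some } i<j .
\]
It depends only on $\chi(Y,X)$, and by (\ref{ties}) any two distinct sets are comparable.

To see that $\lhd$ is a strict linear order, it is enough to exclude cycles of length $\ell\in\{1,2,3\}$. The weight never decreases along a cycle, so it is constant. The $k$th step therefore has difference vector $\chi(S_{j_k},S_{i_k})$ with $i_k<j_k$, and going round the cycle gives
\[
\sum_{k=1}^{\ell}\bigl(\chi(S_{j_k})-\chi(S_{i_k})\bigr)={\bf 0}.
\]
At most six indices occur here, so by R1 each of them occurs equally often among the $j_k$ and among the $i_k$. This contradicts $\sum_k i_k<\sum_k j_k$.

Thus $\lhd$ is what \citet{Mac} calls a generalized term order: it satisfies de Finetti's axiom, but its least element $Z$ need not be $\emptyset$. We move $Z$ to $\emptyset$ by setting
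\[
X\prec Y\iff (X\sd Z)\lhd (Y\sd Z).
\]
This linear order begins with $\emptyset$ and ranks the sets $S_i\sd Z$ as required. It satisfies (\ref{deF}), because $\chi(Y\sd Z,X\sd Z)$ is obtained from $\chi(Y,X)$ by changing the signs of the coordinates in $Z$.

Finally, let ${\bf w}'\ne{\bf 0}$ be obtained from ${\bf w}$ by the same sign changes. Then $w'(X)=w(X\sd Z)-w(Z)$, so $X\preceq Y$ implies $w'(X)\le w'(Y)$. Taking $X=\emptyset$ shows that ${\bf w}'$ has no negative entries. After normalisation it is a probability measure, so $\preceq$ is almost representable.
\end{proof}

\section{A nonthreshold initial segment on 19 or more atoms}
\label{example}

Let $n\ge19$. We define $A_1,\ldots,A_4,B_1,\ldots,B_4\subseteq[n]$ by giving the pattern of each atom. The first 18 atoms have the patterns $(I,J)$ with $|I|=|J|=2$ and $1\in I$; this is one of the choices allowed by \citet[Section~5]{EGS}. Atom 19 has the pattern $(\{1\},\{1\})$. Any further atoms lie in none of the sets. On the first 19 atoms the characteristic vectors are
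\[
\begin{array}{c|ccc|c}
A_1&111111&111111&111111&1\\
A_2&111111&000000&000000&0\\
A_3&000000&111111&000000&0\\
A_4&000000&000000&111111&0\\ \hline
B_1&111000&111000&111000&1\\
B_2&100110&100110&100110&0\\
B_3&010101&010101&010101&0\\
B_4&001011&001011&001011&0
\end{array}
\]
Every atom has $|I|=|J|$, so $(A_1,\ldots,A_4;B_1,\ldots,B_4)$ is a trading transform.

\begin{lem}
\label{rigid}
The sequence $A_1,\ldots,A_4,B_1,\ldots,B_4$ is rigid.
\end{lem}

\begin{proof}
Let ${\bf c}=(a_1,\ldots,a_4,b_1,\ldots,b_4)\in\R^8$ have sum zero, and let
\[
{\bf x}=\sum_i a_i\chi(A_i)+\sum_j b_j\chi(B_j).
\]
At an atom with pattern $(I,J)$ the coordinate of ${\bf x}$ is $a(I)+b(J)$. In particular $x_{19}=a_1+b_1$. Since ${\bf c}$ has sum zero, complementing both $I$ and $J$ only changes the sign of $a(I)+b(J)$. Hence each of the 36 numbers
\begin{equation}
\label{36}
a(I)+b(J),\qquad I,J\subseteq[4],\quad |I|=|J|=2,
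\end{equation}
is a coordinate of ${\bf x}$ up to sign. By exchanging one element of $I$, or of $J$, we see that each $a_i-a_k$ and each $b_j-b_k$ is a difference of two numbers from (\ref{36}).

If ${\bf x}={\bf 0}$, it follows that the $a_i$ are all equal, the $b_j$ are all equal, and $a_1+b_1=0$. So ${\bf c}$ is a multiple of ${\bf r}=(1,1,1,1,-1,-1,-1,-1)$, which has eight nonzero entries. This proves R1.

Now let ${\bf x}$ be ternary. Adding a real multiple of ${\bf r}$ to ${\bf c}$ changes neither ${\bf x}$ nor the sum of ${\bf c}$. So we may assume that the third largest of the $a_i$, counted with multiplicity, is $0$. The numbers $a_i-a_k$, $a_1+b_1$ and $b_j-b_k$ are integers, so all entries of ${\bf c}$ are now integers. Let $\beta$ be the third largest of the $b_j$. Let $I$ index the two largest $a_i$, and $J$ the two largest $b_j$. Then
\begin{align*}
\sum_i|a_i|+\sum_j|b_j-\beta|&=a(I)-a(I^c)+b(J)-b(J^c)\\
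&=2\bigl(a(I)+b(J)\bigr)\le2 .
\end{align*}
The eight numbers $a_i$ and $b_j-\beta$ add up to $-4\beta$. Thus $|4\beta|\le2$, and the integer $\beta$ is $0$. So ${\bf c}$ is an integer vector with sum zero and $\sum_k|c_k|\le2$. Either it vanishes, or its nonzero entries are a single $1$ and a single $-1$. This proves R2.
\end{proof}

The case $n=26$ of the following theorem is the result of \citet{EGS}.

\begin{thm}
\label{main}
For every $n\ge19$ there are an almost representable linear qualitative probability order $\preceq$ on $[n]$ and a set $T\subseteq[n]$ such that $\Delta(\preceq,T)$ violates $CC_4^*$. In particular, $\Delta(\preceq,T)$ is not a threshold complex.
\end{thm}

\begin{proof}
By Lemma~\ref{rigid} and Theorem~\ref{constr} there are an order of the required kind and a set $Z$ for which the sets $A_i'=A_i\sd Z$ and $B_j'=B_j\sd Z$ satisfy
\[
A_1'\prec A_2'\prec A_3'\prec A_4'\prec B_1'\prec B_2'\prec B_3'\prec B_4' .
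\]
They still form a trading transform: the pattern $(I,J)$ of each atom of $Z$ has become $(I^c,J^c)$, and the other patterns are unchanged. For $T=B_1'$ the segment $\Delta(\preceq,T)$ contains every $A_i'$ and no $B_j'$. So it violates $CC_4^*$, and by (\ref{thr}) it is not threshold.
\end{proof}

\section{Conclusion}
\label{conc}

We have obtained a nonthreshold initial segment from a generic choice of weights and one lemma about eight sets. The results of \citet{EGS} placed the least number of atoms on which an initial segment can violate $CC_4^*$ between 18 and 26. By Theorems~\ref{lower} and~\ref{main} it is 19. We have not determined the least number of atoms that admits a nonthreshold initial segment, since a smaller example might satisfy $CC_4^*$ and violate $CC_k^*$ for some $k\ge5$.

\end{document}
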